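\documentclass{article}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\val}{\texttt{val}^{\Gamma}}
\newcommand{\post}{\texttt{post}}
\newcommand{\nxt}{\texttt{next}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\begin{document}

\title{A Short Proof of the $O(|V|^2|E|\,W)$ Upper Bound for the\\ Value Problem and Optimal Strategy Synthesis\\ in Mean Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comin and Rizzi proved that Mean Payoff Games can be solved deterministically in $O(|V|^2|E|\,W)$ time and $O(|V|)$ space. We give a short proof from first principles. A single bounded potential is lowered while a threshold runs through the mediants of consecutive candidate values. The value of a vertex, and an optimal move from it, are read off when its potential changes sign. The proof uses neither Energy Games nor the determinacy theorem, and one run yields optimal positional strategies for both players.
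\end{abstract}

\section{Introduction}\label{sect:intro}

In a \emph{Mean Payoff Game} (MPG), two players push a token forever along the arcs of a finite directed graph $(V,E)$, whose arcs carry integer weights of absolute value at most $W$. The owner of the current vertex picks the next arc. Player~0 tries to make the long-run average weight large, and Player~1 tries to make it small. By a theorem of Ehrenfeucht and Mycielski~\cite{EM79}, every vertex has a \emph{value}, and both players have optimal strategies that are \emph{positional}, that is, depend on the current vertex alone. The \emph{Value Problem} asks for the values, and \emph{Optimal Strategy Synthesis} asks for such strategies.

Potentials on the vertices have been used for these problems since the work of Gurvich, Karzanov and Khachiyan~\cite{GKK88}. Zwick and Paterson~\cite{ZP96} gave pseudo-polynomial algorithms for both. Brim et al.~\cite{BCDGR11} improved on them by a binary search over Energy Games. Comin and Rizzi~\cite{CR17} then removed a logarithmic factor by replacing the binary search with an amortized linear scan, which they later refined without changing the worst-case bound~\cite{CR16}. Table~\ref{tab:bounds} lists these bounds. Recent preprints give quasi-polynomial~\cite{OAI26a} and strongly polynomial~\cite{SP26} bounds, which do not imply the bound of~\cite{CR17} when $W$ is small.

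\begin{table}[htb]
\caption{Deterministic pseudo-polynomial time bounds for MPGs.}\label{tab:bounds}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|ccc|}
\hline
Algorithm & Value Problem & Optimal Strategy Synthesis\\
\hline
\cite{CR17}, and this work & $O(|V|^2|E|\,W)$ & $O(|V|^2|E|\,W)$\\
\cite{BCDGR11} & $O(|V|^2|E|\,W\log(|V|W))$ & $O(|V|^2|E|\,W\log(|V|W))$\\
\cite{ZP96} & $O(|V|^3|E|\,W)$ & $O(|V|^4|E|\,W\log(|E|/|V|))$\\
\hline
\end{tabular}
\end{table}

\paragraph*{Contribution.}
We give a simpler proof of the main theorem of~\cite{CR17}.

\begin{Thm}\label{thm:main}
Given an MPG $\Gamma=(V,E,w,\langle V_0,V_1\rangle)$ with $W=\max_{e\in E}|w(e)|$, a deterministic algorithm computes the values of all vertices, and an optimal positional strategy for each player, in $O(|V|^2|E|\,W)$ time and $O(|V|)$ space.
\end{Thm}

The original proof tests every candidate value by computing the \emph{least} progress measure of a reweighted Energy Game. It therefore imports positional determinacy, the equivalence of MPGs with Energy Games, and the theory of progress measures. It must then show that least measures are monotone across rescalings, that Value-Iteration can be restarted from the previous measure, and that moves taken from different measures form an optimal strategy.

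We never test a candidate value. We test the \emph{mediant} of two consecutive candidates, which has three useful properties.
\begin{itemize}
\item It is not the mean of any cycle. As a result, \emph{any} fixed point of a clipped one-step operator tells, by its signs, which player beats the threshold. Leastness plays no role, so we may use whatever fixed points a decreasing iteration reaches, and these are monotone by construction.
\item It separates the two candidates. Summing inequalities around a cycle then gives the exact value as a lower bound for Player~0 and as an upper bound for Player~1. The values, the optimality of both strategies, and determinacy itself all follow from this one argument.
\item Its denominator is at most $2|V|$, so every update makes progress at least $1/(2|V|)$.
\end{itemize}

Several ingredients are due to others. The increasing scan of thresholds, the rounding of the potential between thresholds, and the amortized count of updates are from~\cite{CR17}. The counters in Section~\ref{sect:complexity} are from~\cite{BCDGR11}. Lemma~\ref{lem:bands} and its proof are a version of the two-band argument in~\cite[Section~2.2]{OAI26a}, which builds on~\cite{OAI26b}. There, cycles of weight zero are excluded by the perturbation $w\mapsto(|V|+1)w+1$ of~\cite{BV07}. Applying that perturbation at each candidate value would divide the guaranteed progress per update by $|V|+1$; mediants avoid this loss. What we add is the scan over mediants and the resulting description of values and strategies by sign changes (Theorem~\ref{thm:signs}). No cited result is used in the proofs.

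\paragraph*{Organization.}
Section~\ref{sect:prelim} fixes the notation. Section~\ref{sect:values} extracts values and strategies from a decreasing sequence of fixed points. Section~\ref{sect:algo} computes such a sequence and proves Theorem~\ref{thm:main}.

\section{Notation and Preliminaries}\label{sect:prelim}

\paragraph*{Arenas.}
An \emph{arena} $\Gamma=(V,E,w,\langle V_0,V_1\rangle)$ consists of a finite directed graph, weights $w:E\to\Z$, and a partition of $V$ in which $V_i$ belongs to Player~$i$. The set $\post(v)$ of successors of each vertex $v$ is nonempty. We put $n=|V|$ and $m=|E|$, so $n\le m$. We assume $W\ge1$, since otherwise all values are $0$ and all strategies are optimal. Cycles are simple, and the \emph{mean} of a cycle is its total weight divided by its number of arcs. Functions on $V$ are compared pointwise.

As in~\cite{CR17}, the arcs entering and leaving a vertex can be listed from the input, which is not counted as working space. An integer of $O(\log(nW))$ bits takes unit space, and arithmetic on such integers takes unit time.

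\paragraph*{Mean Payoff Games.}
A \emph{positional strategy} $\sigma_i$ of Player~$i$ selects a successor $\sigma_i(v)$ of each $v\in V_i$. The graph $G_{\sigma_i}$ keeps the selected arcs and all arcs leaving $V_{1-i}$. Its infinite paths are exactly the plays that the opponent can produce against $\sigma_i$, using any amount of memory. We say that $\sigma_0$ \emph{secures} $x$ from $v$ if every infinite path $v=v_0,v_1,\dots$ of $G_{\sigma_0}$ satisfies
\[
\liminf_{t\to\infty}\frac1t\sum_{j=0}^{t-1}w(v_j,v_{j+1})\ \ge\ x .
\]
For $\sigma_1$, the requirement is that the $\limsup$ be at most $x$ on the paths of $G_{\sigma_1}$. If both players can secure the same $x$ from $v$, then neither can secure anything better, and $x$ is the \emph{value} $\val(v)$. A strategy is \emph{optimal} if it secures $\val(v)$ from every $v$. We shall use the following standard observation.

\begin{Lem}\label{lem:cycles}
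If every cycle reachable from $v$ in $G_{\sigma_0}$ has mean at least $x$, then $\sigma_0$ secures $x$ from $v$. If every cycle reachable from $v$ in $G_{\sigma_1}$ has mean at most $x$, then $\sigma_1$ secures $x$ from $v$.
\end{Lem}
\begin{proof}
Take a path of $t$ arcs from $v$ in $G_{\sigma_0}$, and cut out cycles until fewer than $n$ arcs remain. The sum of $w-x$ is nonnegative on each cycle, so on the whole path it is at least $-n(W+|x|)$. Divide by $t$ and let $t\to\infty$. The second claim is symmetric.
\end{proof}

\section{Values and Optimal Positional Strategies from Sign Changes}\label{sect:values}

\subsection{On thresholds and fixed points}

\paragraph*{Candidates and mediants.}
The set of \emph{candidates} $S=\{N/D \mid N,D\in\Z,\ 1\le D\le n\}$ contains the mean of every cycle. The least candidate greater than $a$ is
\begin{equation}\label{eq:next}
\nxt(a)=\min_{1\le D\le n}\frac{\lfloor Da\rfloor+1}{D}.
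\end{equation}
Let $a_0=-W-1$ and $a_k=\nxt(a_{k-1})$, and let $s$ be the index with $a_{s-1}=W$. The candidates $a_1,\dots,a_s$ lie in $(-W-1,W+1]$, so $s\le\sum_{D=1}^n(2W+2)D=O(n^2W)$.

Write $a_k=N_k/D_k$ with $1\le D_k\le n$. For $1\le k\le s$, the $k$-th \emph{threshold} is the mediant
\[
\lambda_k=\frac{N_{k-1}+N_k}{q_k},\qquad\text{where } q_k=D_{k-1}+D_k\le 2n .
\]
It is an average of $a_{k-1}$ and $a_k$ with positive weights $D_{k-1}$ and $D_k$. Hence
\begin{equation}\label{eq:between}
a_{k-1}<\lambda_k<a_k,\qquad\text{and therefore}\qquad \lambda_k\notin S .
\end{equation}
Put $B=2W+1$ and $H=nB$. Then $|w(e)-\lambda_k|<B$ for every arc $e$ and every $k$.

\paragraph*{Potentials.}
A \emph{potential} is a function $f:V\to[-H,H]$. A successor $u$ of $v$ is \emph{$f$-best} if it maximizes $w(v,u)+f(u)$ when $v\in V_0$, or minimizes it when $v\in V_1$. With $u$ an $f$-best successor of $v$, define
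\[
T_kf(v)=w(v,u)-\lambda_k+f(u),\qquad
\Phi_kf(v)=\max\bigl\{-H,\ \min\{H,\ T_kf(v)\}\bigr\}.
\]
Three properties are immediate from the definition.
\begin{enumerate}
\item[(P1)] If $f\le g$ and $k\ge j$, then $\Phi_kf\le\Phi_jg$.
\item[(P2)] If all values of $f$ are multiples of $1/q_k$, then so are all values of $\Phi_kf$.
\item[(P3)] Let $f=\Phi_kf$. If $f(v)>-H$ then $f(v)\le T_kf(v)$, and if $f(v)<H$ then $f(v)\ge T_kf(v)$.
\end{enumerate}

The next lemma shows that a fixed point stays away from zero, and that each player can preserve the sign that favours them.

\begin{Lem}\label{lem:bands}
Let $f=\Phi_kf$, and let $(v,u)\in E$.
\begin{enumerate}
\item We have $|f(v)|\ge B$.
\item Suppose that $f(v)>0$, and that $v\in V_1$ or $u$ is $f$-best. Then
\[ w(v,u)-\lambda_k\ge f(v)-f(u)\qquad\text{and}\qquad f(u)>0. \]
\item Suppose that $f(v)<0$, and that $v\in V_0$ or $u$ is $f$-best. Then
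\[ w(v,u)-\lambda_k\le f(v)-f(u)\qquad\text{and}\qquad f(u)<0. \]
\end{enumerate}
\end{Lem}
\begin{proof}
1. Suppose that $|f(v)|<B$, and follow $f$-best successors $v=v_0,v_1,\dots,v_n$. Whenever $|f(v_j)|<H$, property (P3) gives
\[
w(v_j,v_{j+1})-\lambda_k=f(v_j)-f(v_{j+1}),
\]
and so $|f(v_{j+1})|<|f(v_j)|+B$. By induction, $|f(v_j)|<(j+1)B\le H$ for all $j<n$, so the equation holds on all $n$ arcs of the path. The path contains a cycle. Summing the equation around it shows that its mean is $\lambda_k$, which contradicts $\lambda_k\notin S$.

2. By (P3) and the assumption on the arc, $f(v)\le T_kf(v)\le w(v,u)-\lambda_k+f(u)$. Since $f(v)\ge B>w(v,u)-\lambda_k$, it follows that $f(u)>0$.

3. Likewise $f(v)\ge T_kf(v)\ge w(v,u)-\lambda_k+f(u)$. Since $f(v)\le -B<w(v,u)-\lambda_k$, it follows that $f(u)<0$.
\end{proof}

\subsection{On optimal values and positional strategies}

\begin{Thm}\label{thm:signs}
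Let $f_1\ge f_2\ge\dots\ge f_s$ be potentials with $f_k=\Phi_kf_k$ for all $k$. Then every vertex $v$ has a unique index $\kappa(v)\in\{1,\dots,s-1\}$ such that $f_{\kappa(v)}(v)>0>f_{\kappa(v)+1}(v)$, and
\[
\val(v)=a_{\kappa(v)} .
\]
Moreover, let $\sigma_0(v)$ be an $f_{\kappa(v)}$-best successor of each $v\in V_0$, and let $\sigma_1(v)$ be an $f_{\kappa(v)+1}$-best successor of each $v\in V_1$. Then $\sigma_0$ and $\sigma_1$ are optimal.
\end{Thm}
\begin{proof}
Since $\lambda_1<a_1\le-W$, a vertex $v$ minimizing $f_1$ has $T_1f_1(v)>f_1(v)$, so $f_1(v)=H$ by (P3). Thus $f_1\equiv H$. Symmetrically, $\lambda_s>W$ gives $f_s\equiv-H$. The sequence $f_1(v),\dots,f_s(v)$ is nonincreasing and avoids $0$ by Item~1 of Lemma~\ref{lem:bands}, so it changes sign exactly once. This defines $\kappa(v)$.

\emph{Player~0.} Let $(v,u)$ be an arc of $G_{\sigma_0}$, and let $k=\kappa(v)$. Item~2 of Lemma~\ref{lem:bands}, applied to $f_k$, gives
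\[
\kappa(u)\ge\kappa(v)\qquad\text{and}\qquad w(v,u)-\lambda_k\ge f_k(v)-f_k(u).
\]
So on a cycle reachable from a vertex $z$ in $G_{\sigma_0}$, the function $\kappa$ has a constant value $k\ge\kappa(z)$. Summing around the cycle shows that its mean is at least $\lambda_k>a_{k-1}$. The mean is a candidate, so it is at least $a_k\ge a_{\kappa(z)}$.

\emph{Player~1.} Let $(v,u)$ be an arc of $G_{\sigma_1}$, and let $k=\kappa(v)$. Item~3, applied to $f_{k+1}$, gives
\[
\kappa(u)\le\kappa(v)\qquad\text{and}\qquad w(v,u)-\lambda_{k+1}\le f_{k+1}(v)-f_{k+1}(u).
\]
So on a cycle reachable from $z$ in $G_{\sigma_1}$, the function $\kappa$ has a constant value $k\le\kappa(z)$. The mean of the cycle is at most $\lambda_{k+1}<a_{k+1}$, and hence at most $a_k\le a_{\kappa(z)}$.

By Lemma~\ref{lem:cycles}, both strategies secure $a_{\kappa(z)}$ from every vertex $z$.
\end{proof}

\section{An $O(|V|^2|E|\,W)$ time Algorithm for Values and Optimal Strategies}\label{sect:algo}

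\subsection{Description of the Algorithm}

Algorithm~\ref{algo} stores a single potential and runs in phases $k=1,\dots,s$. Phase $k$ rounds the potential down to multiples of $1/q_k$, lowers it to a fixed point of $\Phi_k$, and records the information required by Theorem~\ref{thm:signs}. We call an execution of the assignment in line~\ref{l:lower} an \emph{update} of $v$. Updates may be made in any order.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{Values and optimal positional strategies of an MPG.}\label{algo}
$f\leftarrow$ the constant potential $H$;\quad $a_0\leftarrow -W-1$\;
\For{$k=1,2,\dots$ as long as $a_{k-1}\le W$}{
  compute $a_k=\nxt(a_{k-1})$, $q_k$ and $\lambda_k$\;
  $f(v)\leftarrow\lfloor q_kf(v)\rfloor/q_k$ for all $v\in V$\nllabel{l:round}\;
  \lWhile{some $v$ has $f(v)>\Phi_kf(v)$}{$f(v)\leftarrow\Phi_kf(v)$\nllabel{l:lower}}
  \ForEach{$v\in V$}{
    \uIf{$f(v)>0$}{
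      $\nu(v)\leftarrow a_k$\;
      \lIf{$v\in V_0$}{$\sigma_0(v)\leftarrow$ an $f$-best successor of $v$}
    }
    \ElseIf{$v\in V_1$ and $\nu(v)=a_{k-1}$}{
      $\sigma_1(v)\leftarrow$ an $f$-best successor of $v$\;
    }
  }
}
\Return{$(\nu,\sigma_0,\sigma_1)$}
\end{algorithm}

\subsection{Proof of Correctness}

\begin{Lem}\label{lem:sweep}
Throughout the run, $f$ is a potential and never increases. Each vertex is updated at most $4nH$ times over all phases, and phase $k$ ends with $f=\Phi_kf$.
\end{Lem}
\begin{proof}
Rounding and updates can only lower $f$, and they keep $f\ge-H$ because $H$ is an integer. We claim that the following holds in phase $k$, from line~\ref{l:round} onward:
\begin{equation}\label{eq:inv}
\text{all values of $f$ are multiples of $1/q_k$,}\qquad\text{and}\qquad \Phi_kf\le f .
\end{equation}

Let $g$ be the potential at the start of the phase. Then $\Phi_kg\le g$. For $k=1$ this holds because $g\equiv H$, and for $k>1$ because $\Phi_kg\le\Phi_{k-1}g\le g$, by (P1) and the claim for the previous phase. After rounding we have $f\le g$, so $\Phi_kf\le\Phi_kg\le g$. By (P2), $\Phi_kf(v)$ is thus a multiple of $1/q_k$ not exceeding $g(v)$. Since $f(v)$ is the largest such multiple, \eqref{eq:inv} holds.

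An update replaces $f$ by a potential $f'$ with $\Phi_kf\le f'\le f$, whose values are multiples of $1/q_k$ by (P2). Then $\Phi_kf'\le\Phi_kf\le f'$ by (P1), so \eqref{eq:inv} is preserved.

Consequently an update of $v$ lowers $f(v)$ by at least $1/q_k\ge1/(2n)$. As $f(v)$ stays in $[-H,H]$, this happens at most $4nH$ times in the whole run. In particular line~\ref{l:lower} terminates. At that moment $f\le\Phi_kf$, and \eqref{eq:inv} gives equality.
\end{proof}

\begin{Prop}\label{prop:correct}
Algorithm~\ref{algo} returns $\nu=\val$ and optimal positional strategies $\sigma_0,\sigma_1$.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:sweep}, the potentials $f_1,\dots,f_s$ at the ends of the phases satisfy the hypothesis of Theorem~\ref{thm:signs}. The test $f(v)>0$ succeeds exactly in phases $1,\dots,\kappa(v)$. Hence $\nu(v)$ ends as $a_{\kappa(v)}$, and for $v\in V_0$ the final $\sigma_0(v)$ is $f_{\kappa(v)}$-best. Among the later phases, $\nu(v)=a_{k-1}$ holds only for $k=\kappa(v)+1$, so for $v\in V_1$ the successor $\sigma_1(v)$ is $f_{\kappa(v)+1}$-best. Theorem~\ref{thm:signs} now applies.
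\end{proof}

\subsection{Complexity Analysis}\label{sect:complexity}

\begin{Prop}\label{prop:complexity}
Algorithm~\ref{algo} can be implemented in $O(n^2mW)$ time and $O(n)$ space.
\end{Prop}
\begin{proof}
In phase $k$ we store $f$ as the integer array $q_kf$, so all integers used are polynomially bounded in $n$ and $W$. Formula~\eqref{eq:next} takes $O(n)$ time. Thus a phase costs $O(m)$ outside line~\ref{l:lower}.

For line~\ref{l:lower}, call an arc $(v,u)$ \emph{low} if $w(v,u)-\lambda_k+f(u)<f(v)$. The condition $f(v)>\Phi_kf(v)$ holds exactly when $f(v)>-H$ and either
\begin{itemize}
\item $v\in V_0$ and all arcs leaving $v$ are low, or
\item $v\in V_1$ and some arc leaving $v$ is low.
\end{itemize}
We store, for each vertex, its out-degree and the number of low arcs leaving it. We also keep a doubly linked list of the vertices that satisfy the condition. These are rebuilt in $O(m)$ time after each rounding. An update of $v$ can change the status only of arcs entering or leaving $v$, and their old and new status can be computed from the old and new $f(v)$. So the update, including the repair of the counters and the list, costs $O(\deg v)$, where $\deg v$ is the number of these arcs.

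There are $s=O(n^2W)$ phases, and by Lemma~\ref{lem:sweep} each vertex has at most $4nH=4n^2(2W+1)$ updates. The total time is therefore
\[
O\Bigl(sm+nH\sum_{v\in V}\deg v\Bigr)=O(n^2mW).
\]
Besides the two current candidates and their mediant, the algorithm stores a constant number of integers per vertex.
\end{proof}

Propositions~\ref{prop:correct} and~\ref{prop:complexity} together prove Theorem~\ref{thm:main}.

\section{Conclusions}

The bound of Comin and Rizzi follows from two facts: a decreasing sequence of fixed points at the mediants determines the values and both optimal strategies, and one descent through the box $[-H,H]^V$ produces such a sequence. Since the existence of values was never assumed, the argument also reproves the positional determinacy of MPGs with integer weights.

\begin{thebibliography}{10}

\bibitem{BV07}
H.~Bj\"orklund and S.~Vorobyov.
A combinatorial strongly subexponential strategy improvement algorithm for mean payoff games.
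\emph{Discrete Applied Mathematics} 155 (2007), 210--229.

\bibitem{BCDGR11}
L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini and J.-F.~Raskin.
Faster algorithms for mean-payoff games.
\emph{Formal Methods in System Design} 38 (2011), 97--118.

\bibitem{CR17}
C.~Comin and R.~Rizzi.
Improved pseudo-polynomial bound for the value problem and optimal strategy synthesis in mean payoff games.
\emph{Algorithmica} 77 (2017), 995--1021. Preprint arXiv:1503.04426, 2015.

\bibitem{CR16}
C.~Comin and R.~Rizzi.
Faster $O(|V|^2|E|W)$-time energy algorithms for optimal strategy synthesis in mean payoff games.
arXiv:1609.01517, 2016.

\bibitem{EM79}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
\emph{International Journal of Game Theory} 8 (1979), 109--113.

\bibitem{SP26}
\emph{Explicit strongly polynomial bounds for mean-payoff and parity games}.
arXiv:2612.09645, 2026.

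\bibitem{GKK88}
V.~A.~Gurvich, A.~V.~Karzanov and L.~G.~Khachiyan.
Cyclic games and an algorithm to find minimax cycle means in directed graphs.
\emph{USSR Computational Mathematics and Mathematical Physics} 28(5) (1988), 85--91.

\bibitem{OAI26a}
OpenAI.
Deterministic quasipolynomial-time mean-payoff games.
Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{OAI26b}
OpenAI.
Randomized quasipolynomial-time mean-payoff games.
Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{ZP96}
U.~Zwick and M.~Paterson.
The complexity of mean payoff games on graphs.
\emph{Theoretical Computer Science} 158 (1996), 343--359.

\end{thebibliography}

\end{document}
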